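\documentclass{amsart}
\usepackage{amssymb}
\newtheorem*{Beil}{Beilinson's theorem}
\newtheorem*{ThA}{Theorem A}
\newtheorem*{ThB}{Theorem B}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{exem}[theo]{Example}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\gP}{\overline{\mathbb{P}}}
\newcommand{\so}{\mathcal{O}}
\newcommand{\s}[1]{\mathcal{#1}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Perf}{\operatorname{Perf}}
\newcommand{\lcm}{\operatorname{lcm}}

\begin{document}

\title[The Beilinson complex on singular weighted projective spaces]
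{The Beilinson complex on singular\\ weighted projective spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Beilinson's theorem extends to the smooth stack attached to a weighted projective space $\P(w)$. We study it on the singular variety itself. Suppose that each weight is incomparable, for divisibility, with at most one of the others, or that $\P(w)$ is a surface. We construct vector bundles $\s E_0,\dots,\s E_n$ on $\P(w)$ which take the place of the $\Omega^j(j)$. Their sum is a tilting bundle, and every coherent sheaf has a unique minimal resolution by them, whose coefficients are cohomology groups of its twists. In particular the derived category is that of a finite dimensional algebra. The singularities need not be isolated or Gorenstein. In every dimension $n\ge3$ the theorem becomes false if ``one'' is replaced by ``two'': in characteristic zero $\P(1,\dots,1,2,2,3)$ has no tilting object. We end with an application to weighted canonical projections of surfaces.
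\end{abstract}

\maketitle

\section*{Introduction}

Much of what is known about sheaves on projective space comes from the following result of \cite{Be}, which rebuilds a sheaf from the cohomology of $n+1$ of its twists.

\begin{Beil}
Every bounded complex $\s F$ of coherent sheaves on $\P^n$ is isomorphic, in the derived category, to a unique minimal complex $\s Y^\bullet$ with
\[\s Y^i=\bigoplus_{j=0}^n\Omega^j(j)\otimes H^{i+j}(\P^n,\s F(-j)).\]
\end{Beil}

Canonical rings are rarely generated in degree one, so one would like to have such a theorem on a weighted projective space $\P=\P(w_0,\dots,w_n)$. Canonaco, motivated by irregular surfaces, took up this problem in \cite{Ca0} and \cite{Ca}. In \cite{Ca} he replaces $\P$ by a graded scheme $\gP$, or equivalently by a smooth stack, and proves a complete analogue there (see also \cite{Ba} and \cite{AKO}). It involves $|w|=\sum w_i$ bundles instead of $n+1$. Pushed down to the variety $\P$, his resolutions are in general neither locally free nor unique, and they no longer describe the derived category.

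The question on $\P$ itself can be put as follows. A perfect complex is a \emph{tilting object} if it generates the perfect complexes and has no self-extensions of non-zero degree. Does $\P$ have a tilting object, and preferably a tilting bundle?

Here is what was known. For weighted projective planes, Karmazyn, Kuznetsov and Shinder \cite{KKS} found a semiorthogonal decomposition into three derived categories of local algebras. It comes from perfect generators when the plane is Gorenstein. Kawamata \cite{Ka} treated the threefold $\P(1,1,1,3)$. Recently Kalck, Kawamata and Pavic constructed tilting objects on the cones $\P(1,\dots,1,m)$, in the appendix to \cite{KP}. As far as we know, these were the only singular weighted projective spaces of dimension at least three for which the answer was known to be positive. Obstructions for other singular varieties are given in \cite{KPS} and \cite{KKP}.

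Call two positive integers \emph{comparable} if one divides the other. Our main result (Theorem \ref{mthm}) is the following.

\begin{ThA}
Assume that $n=2$, or that for every $i$ there is at most one index $k$ such that $w_i$ and $w_k$ are not comparable. Then there are integers $l_0,\dots,l_n$ and vector bundles $\s E_0,\dots,\s E_n$ on the variety $\P$ such that $\bigoplus\s E_j$ is a tilting bundle. Every bounded complex $\s F$ of coherent sheaves is isomorphic to a unique minimal complex $\s Y^\bullet$, bounded above, with
\[\s Y^i=\bigoplus_{j=0}^n\s E_j\otimes H^{i+j}\bigl(\P,\s F\otimes^L\so(l_j)\bigr).\]
\end{ThA}

The $l_j$ are explicit: for a suitable order of the weights, and up to a common shift, $l_j=-(w_0+\dots+w_{j-1})$. The theorem covers all planes $\P(a,b,c)$, all spaces $\P(1,\dots,1,a,b)$, all spaces with $w_0\mid w_1\mid\dots\mid w_n$, and mixtures such as $\P(1,1,2,8,12)$ or $\P(1,2,3,12,18)$. Some hypothesis is necessary, and the one above cannot be relaxed in the obvious way (Theorem \ref{obstr} and Corollary \ref{fail}).

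\begin{ThB}
In characteristic zero, for every $n\ge3$ the $n$-dimensional variety $\P(1,\dots,1,2,2,3)$ has no tilting object.
\end{ThB}

The bundles $\s E_j$ are hard to guess. On $\P(1,1,2,3)$, for instance, they have ranks $1,6,8,3$. So we do not write them down. We show instead that the shifted sheaves $\so(l_j)[j]$ are the simple objects of a $t$-structure, and recover the bundles as duals of the projective objects. The passage from simple objects to projective ones goes back to Rickard \cite{Ri} (see also \cite{KY}). Three observations make it work here. The extensions that must vanish are controlled by a depth estimate. Generation follows from the fact that many different twists become isomorphic on a weighted line. Finally, since the shifts run from $0$ to $n$, all skyscraper sheaves lie in the heart, and this forces the projective objects to be locally free.

These results fall short of a classification. When $n\ge3$, the weights are pairwise coprime and at least three of them exceed $1$, neither theorem applies. We do not know whether $\P(1,2,3,5)$ has a tilting object.

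Section \ref{twist} collects facts on the sheaves $\so(l)$. Sections \ref{constr} and \ref{minres} reduce Theorem A to two conditions on the $l_j$, which are checked in Sections \ref{nest} and \ref{planes}. The last three sections contain the main theorem, the obstruction, and an application to the surfaces studied in \cite{Ca}.

\section{Twisting sheaves}\label{twist}

We work over an algebraically closed field $\K$, and we assume, as we may, that $\gcd(w_0,\dots,w_n)=1$. Let $P=\K[x_0,\dots,x_n]$ with $\deg x_i=w_i$, and let $\P=\operatorname{Proj}P$. We write $M^\sim$ for the sheaf associated with a graded module $M$, and put $\so(l)=P(l)^\sim$ and $|w_I|=\sum_{i\in I}w_i$. The bounded derived category of coherent sheaves is $D^b(\P)$, and $\Perf(\P)$ is its subcategory of perfect complexes. By $\langle\cdots\rangle$ we denote the smallest strictly full triangulated subcategory containing the given objects.

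We use the following standard facts (see \cite{De}, \cite{Do} and \cite[Chapter 2]{Ca}).
\begin{enumerate}
\item[(a)] The functor $M\mapsto M^\sim$ is exact. For any $N>0$, the sheaf $M^\sim$ depends only on the Veronese module $\bigoplus_eM_{eN}$.
\item[(b)] Each $\so(l)$ is a maximal Cohen--Macaulay sheaf of rank one, so that $\End\so(l)=\K$. It has no cohomology if $-|w|<l<0$.
\item[(c)] The dualizing sheaf is $\so(-|w|)$, and multiplication induces isomorphisms $\so(-l-|w|)\cong R\s Hom(\so(l),\so(-|w|))$.
\item[(d)] For any $m$ we have $D^b(\P)=\langle\so(l): m\le l<m+|w|\rangle$.
\end{enumerate}

For a closed point $x\in\P$ put $\delta(x)=\gcd\{w_i: x_i\ne0\text{ at }x\}$. If $\delta(x)$ divides $m$, there is a Laurent monomial of degree $m$ which is invertible near $x$. Multiplication by it identifies $\so(l)$ with $\so(l+m)$ near $x$, for all $l$ at once.

\begin{lemm}\label{depth}
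Let $l,l'\in\Z$ and let $B\subset\P$ be closed of codimension at least $c$. Assume that for every closed point $x\notin B$ the number $\delta(x)$ divides $l$ or $l'+|w|$. Then
\[\Ext^e_\P(\so(l),\so(l'))\cong H^e(\P,\so(l'-l))\]
for $e\le c-2$. If $B$ is empty this holds for all $e$.
\end{lemm}

\begin{proof}
The multiplication map $\so(l'-l)\to R\s Hom(\so(l),\so(l'))$ is an isomorphism on $U=\P\setminus B$. Indeed, near a point of $U$ we can reduce either to $l=0$, where it is clear, or to $l'=-|w|$, where it is (c). So the assertion holds on $U$.

By (b), the local cohomology sheaves of $\so(l')$ and $\so(l'-l)$ along $B$ vanish in degrees less than $c$. Hence $\Ext^e_B(\so(l),\so(l'))$ and $H^e_B(\P,\so(l'-l))$ vanish for $e<c$. For $e\le c-2$ both sides are therefore unchanged by restriction to $U$.
\end{proof}

The next lemma has no counterpart on the stack, where distinct twists are never isomorphic. It is the reason why $n+1$ objects can suffice on $\P$. For $J\subset\{0,\dots,n\}$ put
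\[\so_J(l)=\bigl(P/(x_i:i\in J)\bigr)(l)^\sim.\]

\begin{lemm}\label{line}
Let $p,q\notin J$ be distinct indices, and put $a=w_p$, $b=w_q$, $N=\lcm(a,b)$. Assume that $N$ divides $w_k$ for all $k\notin J\cup\{p,q\}$. If $t\in N\Z$ and $-a-b<s<0$, then
\[\so_J(t+s)\cong\begin{cases}\so_J(t-N)&\text{if $\gcd(a,b)$ divides $s$,}\\0&\text{otherwise.}\end{cases}\]
\end{lemm}

\begin{proof}
By (a) we only need to consider the monomials of $P/(x_i:i\in J)$ whose degree is congruent to $s$ modulo $N$. These are the ones whose exponents $\alpha,\beta$ of $x_p,x_q$ satisfy $a\alpha+b\beta\equiv s\pmod N$. There are none unless $\gcd(a,b)$ divides $s$.

If it does, the congruence determines $\alpha$ modulo $N/a$ and $\beta$ modulo $N/b$. Let $\alpha_0,\beta_0$ be the least non-negative solutions. The monomials in question are exactly the products of $x_p^{\alpha_0}x_q^{\beta_0}$ with monomials of degree divisible by $N$. Now
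\[s<0\le a\alpha_0+b\beta_0\le2N-a-b<s+2N,\]
so $x_p^{\alpha_0}x_q^{\beta_0}$ has degree $s+N$. Multiplication by it gives the isomorphism.
\end{proof}

\section{Construction of the bundles}\label{constr}

\begin{defi}
A sequence of integers $(l_0,\dots,l_n)$ is a \emph{Beilinson sequence} for $\P$ if
\begin{enumerate}
\item[(B1)] $\Ext^e_\P(\so(l_i),\so(l_j))=0$ whenever $i<j$ and $e\le j-i$;
\item[(B2)] $D^b(\P)=\langle\so(l_0),\dots,\so(l_n)\rangle$.
\end{enumerate}
\end{defi}

In this section and the next we fix a Beilinson sequence and put $\s S_j=\so(l_j)[j]$. By (B1) and (b),
\[\Hom(\s S_i,\s S_j[m])=0\quad\text{for }m<0,\qquad\dim_\K\Hom(\s S_i,\s S_j)=\delta_{ij}.\]
When objects with these properties generate a triangulated category, their extension closure $\s A$ is the heart of a bounded $t$-structure. Moreover every object of $\s A$ has finite length, and the given objects are its simple objects (see \cite[1.3.13--1.3.14]{BBD}, \cite{Al} or \cite{KY}). By (B2) this applies to $D^b(\P)$.

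We write $H^m_{\s A}$ for the cohomology functors of this $t$-structure. Its two halves are
\begin{equation}\label{aisles}
\begin{split}
D^{\le0}_{\s A}&=\{\s G:\Hom(\s G,\s S_j[m])=0\text{ for all $j$ and all }m<0\},\\
D^{\ge0}_{\s A}&=\{\s G:\Hom(\s S_j[m],\s G)=0\text{ for all $j$ and all }m>0\}.
\end{split}
\end{equation}

\begin{lemm}\label{points}
The skyscraper sheaf $\K_x$ of every closed point $x\in\P$ lies in $\s A$.
\end{lemm}

\begin{proof}
For $m>0$ we have $\Hom(\s S_j[m],\K_x)=\Ext^{-j-m}(\so(l_j),\K_x)=0$. For $m<0$ we have $\Hom(\K_x,\s S_j[m])=\Ext^{j+m}(\K_x,\so(l_j))$. This vanishes because $j+m<n$ and $\so(l_j)$ has depth $n$ at $x$.
\end{proof}

We now use the stack $\pi:\gP\to\P$, whose coherent sheaves are the graded coherent sheaves of \cite{Ca}. The functor $\pi_*$ takes the part of degree zero. It is exact and sends $\so_{\gP}(l)$ to $\so(l)$. The category $D^b(\gP)$ has a full exceptional sequence \cite[Chapter 2]{Ca}. By a theorem of Bondal and Kapranov \cite{BK}, it follows that every $\K$-linear homological functor $h$ from $D^b(\gP)$ to vector spaces, with $\sum_m\dim h(\s G[m])<\infty$ for all $\s G$, is of the form $\Hom(\overline{\s T},-)$.

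\begin{prop}\label{dual}
There are vector bundles $\s T_0,\dots,\s T_n$ on $\P$ such that
\begin{equation}\label{delta}
\dim_\K\Hom(\s T_j,\s S_i[m])=\delta_{ij}\delta_{m0}.
\end{equation}
\end{prop}

\begin{proof}
Let $I_j$ be the injective hull of $\s S_j$ in the Grothendieck category of ind-objects of $\s A$. Then $h_j=\Hom(-,I_j)^\vee$ is an exact functor on $\s A$, and $\dim h_j(\s S_i)=\delta_{ij}$. By the theorem just recalled there is $\overline{\s T}_j\in D^b(\gP)$ with
\[\Hom(\overline{\s T}_j,\s G)\cong h_j\bigl(H^0_{\s A}(\pi_*\s G)\bigr)\qquad\text{for all }\s G\in D^b(\gP).\]

Let $x$ be a closed point and let $R$ be the local graded ring of $\gP$ at $x$. Its graded residue field is $\kappa=\K[\tau,\tau^{-1}]$ with $\deg\tau=\delta(x)$. Regard the twists $\kappa(r)$, for $r\in\Z/\delta(x)$, as sheaves on $\gP$. Then $\pi_*\kappa(r)$ is $\K_x$ for $r=0$ and is zero otherwise. By Lemma \ref{points}, $\Hom(\overline{\s T}_j,\kappa(r)[m])$ vanishes unless $r=0$ and $m=0$.

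These spaces count the summands $R(r)$ in a minimal free resolution of the stalk of $\overline{\s T}_j$ at $x$. So this stalk is a free $R$-module, placed in cohomological degree zero, with a basis of elements of degree zero. As $x$ is arbitrary, $\s T_j=\pi_*\overline{\s T}_j$ is a vector bundle and $\overline{\s T}_j=\pi^*\s T_j$. Finally, by adjunction,
\[\Hom(\s T_j,\s S_i[m])\cong\Hom(\overline{\s T}_j,\so_{\gP}(l_i)[i+m])\cong h_j\bigl(H^0_{\s A}(\s S_i[m])\bigr).\qedhere\]
\end{proof}

\begin{prop}\label{tilt}
The bundle $\s T=\bigoplus\s T_j$ is tilting. The algebra $A=\End\s T$ is basic, with $n+1$ simple modules, and $R\Hom(\s T,-)$ induces equivalences
\[D^b(\P)\simeq D^b(\operatorname{mod}A),\qquad\Perf(\P)\simeq K^b(\operatorname{proj}A).\]
\end{prop}

\begin{proof}
By \eqref{delta} and induction on the length, $\Hom(\s T_j,-)$ vanishes on $\s A[m]$ for $m\ne0$. Hence
\begin{equation}\label{homT}
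\Hom(\s T_j,\s G[m])\cong\Hom(\s T_j,H^m_{\s A}\s G)\qquad\text{for all }\s G\in D^b(\P),
\end{equation}
and the dimension of this space is the multiplicity of $\s S_j$ in $H^m_{\s A}\s G$.

By \eqref{aisles} and \eqref{delta} we have $\s T_i\in D^{\le0}_{\s A}$. So $\Ext^m(\s T,\s T)=0$ for $m>0$, by \eqref{homT}. The same holds for $m<0$, because $\s T$ is a sheaf. Then \eqref{homT} shows that $\s T_i\in\s A$, and \eqref{delta} says that $\s T_i$ is the projective cover of $\s S_i$. In particular the $\s T_i$ are indecomposable and pairwise non-isomorphic.

Let $\s G\in D^b(\P)$ have top $\s A$-cohomology in degree $m$. Choose a surjection $\s T'\to H^m_{\s A}\s G$ in $\s A$, with $\s T'$ a sum of the $\s T_j$. By \eqref{homT} it lifts to a map $\s T'[-m]\to\s G$, whose cone lies in $D^{\le m-1}_{\s A}$. Repeating this, we obtain for every $r$ a triangle $\s Q_r\to\s G\to\s G_r$ with $\s Q_r\in\langle\s T_0,\dots,\s T_n\rangle$ and $\s G_r\in D^{\le-r}_{\s A}$.

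The ordinary cohomology sheaves of $\s G_r$ also lie in degrees at most $-r$. If $\s G$ is perfect, the map $\s G\to\s G_r$ is therefore zero for large $r$, and $\s G$ is a direct summand of $\s Q_r$. Thus $\s T$ generates $\Perf(\P)$ and is tilting.

By derived Morita theory \cite{Ke1}, $R\Hom(\s T,-)$ is an equivalence between the unbounded derived categories of quasi-coherent sheaves and of $A$-modules, and it matches perfect objects. It sends the $\s S_j$ to the simple modules. By (B2) it therefore identifies $D^b(\P)$ with $D^b(\operatorname{mod}A)$.
\end{proof}

\section{The minimal resolution}\label{minres}

Put $\s E_j=\s T_j^\vee$ and $\s E=\bigoplus\s E_j$. Then $\s E$ is again a tilting bundle, and \eqref{delta} becomes
\begin{equation}\label{bott}
h^e(\P,\s E_j\otimes\so(l_i))=\delta_{ij}\delta_{ej}.
\end{equation}
A complex of finite sums of the $\s E_j$ is \emph{minimal} if no component $\s E_j\to\s E_j$ of a differential is an isomorphism.

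\begin{prop}\label{resol}
Every $\s F\in D^b(\P)$ is isomorphic to a minimal complex $\s Y^\bullet$ which is bounded above. This complex is unique up to isomorphism of complexes, and it is bounded if and only if $\s F$ is perfect. Its terms are
\[\s Y^i=\bigoplus_{j=0}^n\s E_j\otimes_\K H^{i+j}\bigl(\P,\s F\otimes^L\so(l_j)\bigr).\]
\end{prop}

\begin{proof}
The equivalence $R\Hom(\s E,-)$ sends $\s F$ to a complex of $\End\s E$-modules with finite dimensional total cohomology. It identifies minimal complexes bounded above with minimal complexes of finitely generated projective modules bounded above. So the first two assertions are the usual properties of minimal projective resolutions over a finite dimensional algebra.

Fix $j$ and consider the spectral sequence
\[E_1^{i,e}=H^e(\P,\s Y^i\otimes\so(l_j))\ \Longrightarrow\ H^{i+e}(\P,\s F\otimes^L\so(l_j)),\]
which converges since $0\le e\le n$. By \eqref{bott} it is concentrated in the row $e=j$, and $\dim E_1^{i,j}$ is the multiplicity of $\s E_j$ in $\s Y^i$. A non-invertible endomorphism of $\s E_j$ is nilpotent, so it acts by zero on the one-dimensional space $H^j(\P,\s E_j\otimes\so(l_j))$. Hence $d_1=0$, and the formula follows.
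\end{proof}

\begin{rema}\label{ranks}
By Proposition \ref{resol}, the bundle $\s E_j$ is characterized by \eqref{bott}. On $\P^n$, with $l_j=-j$, it is therefore $\Omega^j(j)$. In general its rank $r_j$ is the multiplicity of $\s S_j$ in $\K_x$, so that
\[[\K_x]=\sum_j(-1)^jr_j\,[\so(l_j)]\]
in the Grothendieck group of coherent sheaves.
\end{rema}

\section{Nested weights}\label{nest}

\begin{defi}
The sequence $w$ is \emph{nested} if there is a chain of intervals $I_1\subset\dots\subset I_r=\{0,\dots,n\}$ with the following properties.
\begin{enumerate}
\item $I_1$ has one or two elements.
\item For $\nu>1$, the interval $I_\nu$ is obtained from $I_{\nu-1}$ by adding either one index on the right, or one index on each side.
\item If $i\in I_\nu$ and $k\notin I_\nu$, then $w_i$ divides $w_k$.
\end{enumerate}
\end{defi}

For example, $(12,2,1,3,18)$ is nested.

\begin{lemm}\label{order}
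Assume that for every $i$ there is at most one $k$ such that $w_i$ and $w_k$ are not comparable. Then some permutation of $w$ is nested.
\end{lemm}

\begin{proof}
Divide the weights into blocks: the incomparable pairs, and the remaining single weights. Weights in different blocks are comparable.

Let $\{a,b\}$ be an incomparable pair and $c$ a weight of another block. Neither $a\mid c\mid b$ nor $b\mid c\mid a$ can hold, so $c$ divides both $a$ and $b$ or is a multiple of both. If $\{c,d\}$ is a second incomparable pair, the same alternative holds for $c$ and $d$, since otherwise they would be comparable.

Hence the blocks can be ordered so that every weight divides all the weights in later blocks. Start from the first block, and add the others in turn as in (2).
\end{proof}

In the rest of this section $w$ is nested, and
\[l_j=-(w_0+\dots+w_{j-1})\qquad(0\le j\le n).\]

\begin{lemm}\label{nestB1}
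The sequence $(l_0,\dots,l_n)$ satisfies {\rm(B1)}.
\end{lemm}

\begin{proof}
For a closed point $x$ let $J(x)=\{k:\delta(x)\nmid w_k\}$. Put $I_0=\emptyset$, and let $\nu$ be the least index such that $\delta(x)$ divides some weight of $I_\nu$. By (3) we have $I_{\nu-1}\subset J(x)\subset I_\nu$. So $J(x)$ is an interval, possibly empty.

Let $i<j$. As $-|w|<l_j-l_i<0$, the sheaf $\so(l_j-l_i)$ has no cohomology. If $i=0$ then $l_i=0$, and we are done. If $i>0$, let
\[B=\{x_{i-1}=x_i=\dots=x_j=0\},\]
which is empty or has codimension $j-i+2$. For $x\notin B$ there is $k\notin J(x)$ with $i-1\le k\le j$. The interval $J(x)$ lies on one side of $k$. If it lies to the right, then $\delta(x)$ divides $w_0,\dots,w_{i-1}$, and hence $l_i$. If it lies to the left, then $\delta(x)$ divides $w_j,\dots,w_n$, and hence $l_j+|w|$. Lemma \ref{depth} now gives the vanishing for $e\le j-i$.
\end{proof}

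\begin{lemm}\label{nestB2}
Let $I_\nu=\{p,\dots,q\}$, and let $t$ be a common multiple of $w_p,\dots,w_q$. Then
\[\s C=\langle\so(t-w_p-\dots-w_{j-1}):p<j\le q\rangle\]
contains $\so(t+s)$ for all $s$ with $-|w_{I_\nu}|<s<0$. In particular $(l_0,\dots,l_n)$ satisfies {\rm(B2)}.
\end{lemm}

\begin{proof}
We use induction on $\nu$. If $I_1$ has one element, its weight divides all the others, so it equals $1$ and there is nothing to prove. If $I_1$ has two elements, Lemma \ref{line} with $J=\emptyset$ shows that each $\so(t+s)$ is zero or isomorphic to $\so(t-w_p)$.

Let $\nu>1$, and put $J=I_{\nu-1}$, $c=|w_J|$ and $b=w_q$. The Koszul complex of the variables $x_i$, $i\in J$, gives for every $m$ an exact sequence
\begin{equation}\label{kos}
0\to\so(m-c)\to\dots\to\so(m)\to\so_J(m)\to0.
\end{equation}
The omitted terms are sums of sheaves $\so(m')$ with $m-c<m'<m$.

Suppose first that $I_\nu=J\cup\{q\}$. The sheaf $\so(t-c)$ is the last generator of $\s C$. Together with the inductive hypothesis, this shows that $\s C$ contains $\so(t+s)$ for $-c\le s\le-1$. All weights outside $J$ are multiples of $b$, and so is $t$. Hence $\so_J(m)=0$ for $t-b<m<t$. We apply \eqref{kos} with $m=t-1,\dots,t-b+1$ in turn, and each time we find that $\so(m-c)\in\s C$. This proves the assertion in this case.

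Suppose now that $I_\nu=\{p\}\cup J\cup\{q\}$, and put $a=w_p$. The first and last generators of $\s C$ are $\so(t-a)$ and $\so(t-a-c)$. The number $t-a$ is a common multiple of the weights in $J$, so the inductive hypothesis applies to the remaining generators. Thus
\[\so(t+s)\in\s C\qquad\text{for }-a-c\le s\le-a.\]
By \eqref{kos} we get $\so_J(t-a)\in\s C$. By Lemma \ref{line}, every $\so_J(m)$ with $t-a-b<m<t$ is zero or isomorphic to $\so_J(t-a)$, and hence lies in $\s C$.

We can now move in both directions. Applying \eqref{kos} with $m=t-a+1,\dots,t-1$ in turn, we find that $\so(m)\in\s C$. Applying it with $m=t-a-1,\dots,t-a-b+1$ in turn, we find that $\so(m-c)\in\s C$. This covers all $s$ with $-a-b-c<s<0$.

For the last assertion take $\nu=r$ and $t=0$, add $\so=\so(l_0)$, and use (d).
\end{proof}

\section{Weighted projective planes}\label{planes}

Every weighted projective plane is isomorphic to a plane $\P(a,b,c)$ with pairwise coprime weights. Choose $l$ such that
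\[l\equiv0\pmod{ac},\qquad l\equiv-c\pmod b,\]
and put $(l_0,l_1,l_2)=(l,\,l-a,\,l-a-b)$. Triples of reflexive sheaves of this kind occur in the semiorthogonal decompositions of \cite{KKS}, which are obtained from a resolution of singularities. We give a direct proof of what we need.

\begin{lemm}\label{plane}
The sequence $(l_0,l_1,l_2)$ is a Beilinson sequence for $\P(a,b,c)$.
\end{lemm}

\begin{proof}
We have $\delta(x)=1$ except at the three vertices, where $\delta(x)$ is $a$, $b$ or $c$. Now $a$ divides $l_0$ and $l_1$; $b$ divides $l_1+|w|$ and $l_2+|w|$; and $c$ divides $l_0$ and $l_2+|w|$. So Lemma \ref{depth} applies, with $B=\emptyset$, to every pair $(l_i,l_j)$ with $i<j$. By (b) this proves (B1).

Let $\s C=\langle\so(l_0),\so(l_1),\so(l_2)\rangle$, and consider the exact sequences
\begin{gather*}
0\to\so(m-a)\to\so(m)\to\so_{\{0\}}(m)\to0,\\
0\to\so(m-b)\to\so(m)\to\so_{\{1\}}(m)\to0.
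\end{gather*}
They show that $\s C$ contains $\so_{\{0\}}(l)$ and $\so_{\{1\}}(l-a)$. Apply Lemma \ref{line} with $J=\{0\}$, $t=l+c$, and then with $J=\{1\}$, $t=l$. We find that $\s C$ contains $\so_{\{0\}}(m)$ for $l-b<m<l+c$, and $\so_{\{1\}}(m)$ for $l-a-c<m<l$. Hence the set $\Sigma=\{\mu\in\Z:\so(l_2+\mu)\in\s C\}$ contains $0$ and satisfies
\begin{align*}
\mu\in\Sigma&\iff\mu-a\in\Sigma&&\text{for }a<\mu<a+b+c,\\
\mu\in\Sigma&\iff\mu+b\in\Sigma&&\text{for }0\le\mu<a.
\end{align*}

Addition of $b$ modulo $a+b$ is a cyclic permutation of $\{0,\dots,a+b-1\}$. It sends $\mu$ to $\mu+b$ if $\mu<a$, and to $\mu-a$ otherwise. The orbit of $0$ reaches $a$ last, so every step before that preserves $\Sigma$. Thus $\Sigma$ contains $0,\dots,a+b-1$. By the first equivalence it then contains $0,\dots,a+b+c-1$, and (B2) follows from (d).
\end{proof}

\section{Main theorem}

\begin{theo}\label{mthm}
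Assume that one of the following holds.
\begin{enumerate}
\item For every $i$ there is at most one $k$ such that $w_i$ and $w_k$ are not comparable. In this case order the weights so that they are nested, and put $l_j=-(w_0+\dots+w_{j-1})$.
\item $n=2$. In this case take the weights pairwise coprime, and choose the $l_j$ as in Section \ref{planes}.
\end{enumerate}
Then there are unique vector bundles $\s E_0,\dots,\s E_n$ on $\P$ with $h^e(\P,\s E_j\otimes\so(l_i))=\delta_{ij}\delta_{ej}$. Their sum is a tilting bundle, and $D^b(\P)\simeq D^b(\operatorname{mod}A)$ for a finite dimensional algebra $A$ with $n+1$ simple modules.

Every $\s F\in D^b(\P)$ is isomorphic to a unique minimal complex $\s Y^\bullet$ bounded above, and
\[\s Y^i=\bigoplus_{j=0}^n\s E_j\otimes_\K H^{i+j}\bigl(\P,\s F\otimes^L\so(l_j)\bigr).\]
This complex is bounded exactly when $\s F$ is perfect.
\end{theo}

\begin{proof}
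By Lemmas \ref{order}, \ref{nestB1}, \ref{nestB2} and \ref{plane}, the $l_j$ form a Beilinson sequence. Now apply Propositions \ref{tilt} and \ref{resol} and Remark \ref{ranks}.
\end{proof}

\begin{coro}
Under the same hypotheses, the classes of $\s E_0,\dots,\s E_n$ form a basis of the Grothendieck group of vector bundles on $\P$. The singularity category $D^b(\P)/\Perf(\P)$ is equivalent to $D^b(\operatorname{mod}A)/K^b(\operatorname{proj}A)$.\qed
\end{coro}

\begin{exem}
On $\P(a,b,c)$ the ranks of $\s E_0,\s E_1,\s E_2$ are $b$, $a+b$, $a$. Indeed, taking ranks and first Chern classes in Remark \ref{ranks} gives $(r_0,r_1,r_2)=\lambda(b,a+b,a)$ for a positive integer $\lambda$. Since $\lambda$ divides $\chi(\K_x)=1$, it equals $1$.
\end{exem}

\section{An obstruction}

In this section $\K$ has characteristic zero. The obstruction comes from the difference between K\"ahler differentials and reflexive differentials along a curve of singularities. The same sheaf was used in \cite{CHWW} to explain the large Grothendieck groups of certain toric threefolds found by Gubeladze \cite{Gu}.

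We recall two facts. The Hochschild homology of $\P$ agrees with that of the dg category of perfect complexes \cite{Ke2}. In characteristic zero it has a Hodge decomposition, in which $H^2(\P,\mathbb L_\P)$ is a direct summand of $HH_{-1}(\P)$; here $\mathbb L_\P$ is the cotangent complex (see \cite{We} and \cite{BF}).

\begin{theo}\label{obstr}
Let $n\ge3$. Assume that no three weights have a common factor, and that $d=\gcd(w_0,w_1)>1$. Assume that there is a monomial $f$ in $x_2,\dots,x_n$ such that:
\begin{enumerate}
\item $f$ involves at least two variables;
\item $\deg f=pw_0+qw_1$ for some integers $p,q\ge1$;
\item the only monomials dividing $f$ whose degree is a multiple of $d$ are $1$ and $f$.
\end{enumerate}
Then $HH_{-1}(\P)\ne0$. Consequently $\Perf(\P)$ has no generator $\s T$ with $\Hom(\s T,\s T[i])=0$ for all $i>0$. In particular $\P$ has no tilting object.
\end{theo}

\begin{proof}
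Let $\widetilde\Omega$ be the sheaf of reflexive $1$-forms, given by the Euler sequence
\[0\to\widetilde\Omega\to\bigoplus_i\so(-w_i)\,dx_i\to\so\to0,\qquad dx_i\mapsto w_ix_i.\]
Let $\s Q$ be the cokernel of the natural map $\Omega^1_\P\to\widetilde\Omega$, where $\Omega^1_\P$ is the sheaf of K\"ahler differentials. Outside the locus where $\delta(x)>1$, which has dimension one, $\P$ is smooth and this map is an isomorphism. So its kernel and the negative cohomology sheaves of $\mathbb L_\P$ are supported in dimension at most one. We obtain an exact sequence
\[H^1(\P,\widetilde\Omega)\to H^1(\P,\s Q)\to H^2(\P,\mathbb L_\P).\]
The first two groups are graded by the characters of the torus, that is, by the exponents $m$ of the Laurent monomials $x^m$ of degree zero. By the Euler sequence, $H^1(\P,\widetilde\Omega)$ is concentrated in $m=0$. It is thus enough to show that $H^1(\P,\s Q)_m\ne0$ for $x^m=f/(x_0^px_1^q)$.

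We use the \v Cech complex, whose terms are the sections over the open sets $U_I=\{x_i\ne0\text{ for all }i\in I\}$. As $m_0$ and $m_1$ are negative, $\s Q(U_I)_m=0$ unless $I\supset\{0,1\}$. If $I$ has three or more elements, then $\s Q$ vanishes on $U_I$. Therefore $H^1(\P,\s Q)_m=\s Q(U)_m$, where $U=U_{\{0,1\}}$.

Let $v\ge2$ be the number of variables in $f$. The space $\widetilde\Omega(U)_m$ consists of the forms $x^m\sum c_i\,dx_i/x_i$ with $\sum w_ic_i=0$ and with $c_i=0$ whenever $m_i=0$. It has dimension $v+1$. The image of $\Omega^1_\P(U)_m$ is spanned by the forms
\[x^{m-u}\,d(x^u)=x^m\sum u_i\,dx_i/x_i,\]
where $x^u$ and $x^{m-u}$ are regular functions on $U$. The part of such an $x^u$ in $x_2,\dots,x_n$ divides $f$ and has degree divisible by $d$. By (3) it is $1$ or $f$. So $u$ lies in the plane spanned by $m$ and $(w_1,-w_0,0,\dots,0)$, and $\dim\s Q(U)_m\ge v-1>0$. This proves that $HH_{-1}(\P)\ne0$.

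If $\s T$ were a generator as in the statement, its dg endomorphism algebra would be quasi-isomorphic to one concentrated in degrees at most $0$. The Hochschild complex of such an algebra is concentrated in the same degrees. By Morita invariance we would get $HH_{-1}(\P)=0$.
\end{proof}

\begin{coro}\label{fail}
Let $n\ge3$.
\begin{enumerate}
\item The $n$-dimensional variety $\P(1,\dots,1,2,2,c)$ has a tilting object if and only if $c=1$ or $c$ is even.
\item Fix $w_0,\dots,w_{n-1}$, no three with a common factor, such that $\gcd(w_0,w_1)>1$. Then $\P(w)$ has no tilting object for all large $w_n$ prime to the other weights.
\end{enumerate}
\end{coro}

\begin{proof}
(1) If $c=1$ or $c$ is even, apply Theorem \ref{mthm}. Otherwise apply Theorem \ref{obstr} to the two weights equal to $2$. Take for $f$ the product of a variable of weight $1$ and the variable of weight $c$.

(2) Both $w_2$ and $w_n$ are prime to $d$. Take $f=x_2^\alpha x_n$, where $0<\alpha<d$ and $d$ divides $\alpha w_2+w_n$. Conditions (1) and (3) of Theorem \ref{obstr} hold, and (2) holds for large $w_n$.
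\end{proof}

\begin{rema}
The obstruction also occurs for Gorenstein spaces, such as $\P(1,2,2,5)$ and $\P(2,3,3,4)$. It is not topological. By \cite{BFNR}, every complex weighted projective space is homotopy equivalent to one whose weights divide one another, and Theorem \ref{mthm} applies to that one. For instance, $\P(1,2,2,3)$ is homotopy equivalent to $\P(1,1,2,6)$.
\end{rema}

\section{Application to weighted canonical projections}

Let $S$ be a complex minimal surface of general type. Let $\phi:S\to\P$ be a morphism given by sections of the sheaves $\omega_S^{w_i}$ without common zeros. In the resolutions of \cite{Ca}, some coefficients depend on $\phi$, and computing them requires the multiplication in the canonical ring. The bundles $\s E_j$ avoid this when the image misses the points with non-trivial isotropy.

\begin{coro}
Assume that $\P$ is as in Theorem \ref{mthm} and that $\delta(x)=1$ for all $x\in\phi(S)$. Then for every $m$ the minimal resolution of $\phi_*\omega_S^m$ has terms
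\[\s Y^i=\bigoplus_j\s E_j\otimes H^{i+j}(S,\omega_S^{m+l_j}).\]
For given $w$ and $m$, they depend only on $K_S^2$, $p_g(S)$ and $q(S)$.
\end{coro}

\begin{proof}
Near $\phi(S)$ the sheaf $\so(l)$ is invertible, and it pulls back to $\omega_S^l$. The map $\phi$ factors through a finite morphism from the canonical model, which has rational singularities. So $\phi_*\omega_S^m=R\phi_*\omega_S^m$, and the formula follows from the projection formula. The dimensions are given by Riemann--Roch, Serre duality and the vanishing of $H^1(S,\omega_S^k)$ for $k\ne0,1$.
\end{proof}

\begin{exem}
Consider $\P(1,1,2,3)$. The nested order $(2,1,1,3)$ gives $(l_0,l_1,l_2,l_3)=(0,-2,-3,-4)$, and $\s E_0=\so$ by \eqref{bott}. Apply $\chi(-\otimes\so(6k))$, for $k=-1,1,2$, to the relation in Remark \ref{ranks}. This gives
\[2r_1-4r_2+7r_3=1,\quad11r_1-7r_2+4r_3=22,\quad67r_1-53r_2+41r_3=101.\]
So $\s E_1,\s E_2,\s E_3$ have ranks $6,8,3$.

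The projection computed in \cite[Chapter 4]{Ca}, for surfaces with $p_g=q=2$ and $K^2=4$, misses the two singular points of $\P(1,1,2,3)$. For that projection, $\phi_*\omega_S^3$ is the only cohomology sheaf of a complex of vector bundles
\[0\to\s E_2\to\s E_1^2\oplus\s E_2^2\oplus\s E_3^5\to\so^{13}\oplus\s E_1^2\oplus\s E_2^2\to\s E_1\to0\]
on the variety $\P(1,1,2,3)$, placed in degrees $-2,\dots,1$.
\end{exem}

\end{document}
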